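\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{ass}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title[Recombination and valley crossing]{Recombination and the crossing of a fitness valley: the standard $(\mu+1)$ genetic algorithm on Jump functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time needed by the standard $(\mu+1)$ genetic algorithm to optimize the function $\mathrm{Jump}_k$ on $n$ bits, for $k\le n^{1/4}$, mutation rate $1/n$ and any constant crossover probability $r$. For a suitable population size the expected time is $\mathrm{poly}(n)+O(4^k)$, and it is asymptotic to $e4^k/r$ when $k/\log n$ diverges. For fixed $k$, a logarithmic population gives expected time $O(n\log n\log\log n)$. The best previous bound was $O(n^{k-1})$. This solves a problem left open by Jansen and Wegener in 2002.
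\end{abstract}

\maketitle

\section{Introduction}

A population trapped at a local optimum can cross a fitness valley in two ways. One individual may acquire all the necessary mutations at once, or recombination may assemble alleles carried by different individuals. The second way can be much faster, but only if the population is diverse. In the theory of genetic algorithms, the reference example is the function $\mathrm{Jump}_k$ on strings of $n$ bits. Its optimum is the string with no zeros, its local optima form the \emph{plateau} of strings with exactly $k$ zeros, and the strings in between have low fitness. Mutation alone needs a time of order $n^k$ to leave the plateau. Two parents on the plateau with no common zero recombine into the optimum with probability $4^{-k}$.

We consider the $(\mu+1)$ genetic algorithm with no mechanism to enforce diversity. It is a haploid Moran model with free recombination, in which a least fit individual dies at each step. Jansen and Wegener \cite{JW} proved that it finds the optimum in expected time $O(\mathrm{poly}(n)+4^k/r)$, provided that the recombination (or crossover) probability $r$ is $O(1/(kn))$. They left open the case of realistic values of $r$, in particular constant ones; see \cite{OLS} for a recent account of the problem. The difficulty is that similar parents have viable offspring more often than distant ones. Recombination thus selects for common alleles, and may destroy the diversity that it needs.

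We solve this problem for every constant $r\in(0,1]$. We first treat large populations and allow $k$ to grow with $n$. Whatever the initial state, every zero becomes rare and almost all pairs of parents become complementary. This gives the bound $\mathrm{poly}(n)+O(4^k)$, together with the constant in front of $4^k$. In particular the algorithm runs in polynomial expected time for all $k=O(\log n)$.

We then fix $k$ and allow populations as small as a multiple of $\log n$. A zero may now be fixed in the whole population, and its loss has to be started by a rare mutation. We show that these losses occur at the rate of mutation and are not undone on the relevant time scale. The expected time is then $O(n\mu\log\mu)$, so that the exponent of $n$ does not depend on $k$.

Earlier work falls into three groups. K\"otzing, Sudholt and Theile \cite{KST} extended the analysis of rare recombination to $r$ of order $k/n$. For the unmodified algorithm with frequent recombination and $k\ge3$, Dang and coauthors \cite{Dang18} obtained the bound $O(n^{k-1}\log n)$, and Doerr, Echarghaoui, Jamal and Krejca \cite{DEJK} improved it to $O(n^{k-1})$. Both papers follow the most frequent genotype and show that two parents often differ, which saves one factor $n$. To our knowledge this was the best bound available. Stronger bounds were known for modified algorithms, with explicit diversity mechanisms \cite{Dang16}, with another choice of the parents (Opris and Antipov \cite{OA}), or with several competing offspring per mating and $r=O(1/k)$ (Opris, Lengler and Sudholt \cite{OLS}). The authors of \cite{OLS} conjectured that their modification is unnecessary.

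Our starting point is the method used by Smadi \cite{Smadi} for selective sweeps at two loci. She writes an allele proportion as a drift due to recombination plus a martingale whose variance is inversely proportional to the population size. An allele that is already common can then be followed by a deterministic system (soft sweep), while a rare one needs a separate analysis of its births and deaths (hard sweep). We apply this scheme to the $n$ loci of the algorithm. The sign of the drift now depends on the associations between all the loci. To control them we use the strongly Rayleigh measures of Borcea, Br\"and\'en and Liggett \cite{BBL}, from which we build a Lyapunov function.

Section \ref{model} contains the model and the results, and Section \ref{decomp} the semi-martingale decomposition. The Lyapunov function is constructed in Section \ref{lyap}. Sections \ref{proof1} and \ref{proof2} prove the two theorems. Appendix \ref{tech} collects the results that we quote and bounds the time to reach the plateau. Appendix \ref{proofharnack} proves an estimate on reproductive values.

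Throughout, $c$ and $C$ are positive finite constants which may vary between occurrences. They depend only on $r$, except in Section \ref{proof2} where they may also depend on $k$. We write $x\asymp y$ for $cy\le x\le Cy$, and $[n]=\{1,\dots,n\}$.

\section{Model and main results}\label{model}

We identify a bit string with the set $A\subset[n]$ of the loci where it has a zero. Its fitness is
$$
\mathrm{Jump}_k(A)=\begin{cases} n+k-|A|& \text{if } |A|\ge k \text{ or } A=\emptyset,\\ |A| &\text{if } 0<|A|<k.\end{cases}
$$
The optimum is $\emptyset$ and the plateau is $\Pl=\{A:|A|=k\}$. For $A,B\in\Pl$ we set $d(A,B)=|A\setminus B|$, which is half the Hamming distance.

The population is a multiset of $\mu\ge2$ genotypes. As in \cite{DEJK}, one step of the algorithm is the following.
\begin{enumerate}
\item[$\bullet$] With probability $r$, two parents are drawn independently and uniformly from the population, and each bit of the offspring is copied from one of them by an independent fair choice. Otherwise the offspring is a copy of one uniformly drawn parent.
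\item[$\bullet$] Each bit of the offspring is flipped independently with probability $u=1/n$.
\item[$\bullet$] Among the $\mu+1$ individuals, one with the lowest fitness is removed. Ties are broken uniformly at random.
\end{enumerate}
Let $T$ be the number of steps until the optimum first appears. The number of fitness evaluations is $\mu+T$. The following assumption is in force in the whole paper.

\begin{ass}\label{ass1}
The probability $r\in(0,1]$ is fixed, $n$ is large enough, and $2\le k\le n^{1/4}$.
\end{ass}

The notation $o(1)$ refers to $n\to\infty$ and is uniform in $k$, $\mu$ and the initial population. Our first result concerns large populations.

\begin{theo}\label{th1}
There is a constant $C_1$ such that, if $\mu\ge n^{C_1}k^{C_1\log k}$, then for every initial population
$$
\E[T]\le (1+o(1))\frac{e\,4^k}{r}+Cn^{3/2}\mu\log\mu .
$$
Conversely, for any $\mu$, if every initial individual has at least $k$ zeros, then $\E[T]\ge(1-o(1))\,e\,4^k/r$.
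\end{theo}

Take $\mu=\lceil n^{C_1}k^{C_1\log k}\rceil$. Since $n^Ck^{C\log k}\le n^{2C}+k^{2C\log k}$, we obtain
$$
\E[\mu+T]\le \mathrm{poly}(n)+O(4^k).
$$
This is the bound of \cite{JW} for a constant recombination probability. The population size is polynomial in $n$ as long as $\log^2k=O(\log n)$. With this $\mu$, a uniformly random initial population has an individual with fewer than $k$ zeros with probability at most $\mu n^k2^{-n}=o(1)$. For this initialization, therefore,
$$
\E[T]\sim \frac{e\,4^k}{r}\qquad\text{when } k/\log n\to\infty,
$$
and the expected time is polynomial exactly when $k=O(\log n)$.

Our second result concerns a fixed width of the valley.

\begin{theo}\label{th2}
For every $k\ge2$ there is a constant $C_2=C_2(k,r)$ such that, if $n\ge C_2$ and $\mu\ge C_2\log n$, then for every initial population
$$
\E[T]\le C_2\,n\mu\log\mu .
$$
If the initial population lies on the plateau, then $\E[T]\le C_2\,n\mu$.
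\end{theo}

With $\mu=\lceil C_2\log n\rceil$ the expected time is $O(n\log n\log\log n)$ for every fixed $k$.

\begin{rem}
We have not optimized $C_1$ or the dependence of $C_2$ on $k$. For growing $k$, our results do not reach populations of order $kn$, which are treated in \cite{OLS} for the modified algorithm.
\end{rem}

\section{A semi-martingale decomposition}\label{decomp}

By Lemma \ref{climb}, the algorithm needs an expected time at most $C(n\sqrt k\,\mu\log\mu+n\log n)$ to produce the optimum or to bring the whole population onto $\Pl$. This is within the bounds of both theorems. For the upper bounds we may thus start on $\Pl$.

We continue the process after time $T$ by discarding every offspring outside $\Pl$, including $\emptyset$. The empirical distribution $\nu_t$ of the population is then a Markov chain. We denote by $(\F_t)$ the filtration generated by all the random choices.

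For a measure $\sigma$ and a function $h$ on $\Pl$, we write $\sigma(h)$ for the integral and $|\sigma|=\sigma(1)$ for the mass. The proportion of zeros at locus $i$ is
$$
p_i(\sigma)=\sigma(\{A:i\in A\})/|\sigma| .
$$
Let $X$ be the offspring of $A,B\in\Pl$ after recombination and mutation. The events $\{i\in X\}$ are independent, with probability $1-u$, $1/2$ or $u$ according as $i$ belongs to two, one or none of the parents. Let $Q(A,B;\cdot)$ be the restriction to $\Pl$ of the law of $X$. Its mass depends only on $d=d(A,B)$ and is denoted by $w_d$. We set
$$
Q_Bh(A)=\E[h(X);X\in\Pl],\qquad Q(\sigma,\sigma')=\sum_{A,B}\sigma(A)\sigma'(B)\,Q(A,B;\cdot),
$$
so that $Q$ is symmetric and
\begin{equation}\label{bilin}
Q(\sigma,\sigma')(h)=\sum_B\sigma'(B)\,\sigma(Q_Bh).
\end{equation}
Reproduction without recombination is described by the Markov kernel $M(A,\cdot)=Q(A,A;\cdot)/w_0$. Finally, with $\eta=1/(\mu+1)$, we define for a probability measure $\nu$
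$$
P_\nu=\big(1-\eta r|Q(\nu,\nu)|-\eta(1-r)w_0\big)\mathrm{Id}+\eta(1-r)w_0M,\qquad \Psi(\nu)=\nu P_\nu+\eta r\,Q(\nu,\nu).
$$
Both coefficients of $P_\nu$ are nonnegative, and $\Psi(\nu)$ is a probability measure.

\begin{pro}\label{semimart}
We have $\nu_{t+1}=\Psi(\nu_t)+\xi_{t+1}$, where $\E[\xi_{t+1}|\F_t]=0$ and $\|\xi_{t+1}\|_1\le4/\mu$.
\end{pro}

\begin{proof}
Given $\F_t$, the law of the offspring restricted to $\Pl$ is $G=rQ(\nu_t,\nu_t)+(1-r)w_0\nu_tM$. An offspring in $\Pl$ replaces each given individual with probability $\eta$. Hence $\E[\nu_{t+1}-\nu_t|\F_t]=\eta(G-|G|\nu_t)=\Psi(\nu_t)-\nu_t$. Moreover $\|\nu_{t+1}-\nu_t\|_1\le 2/\mu$.
\end{proof}

We now describe the coefficients of the drift. If $d(A,B)=d\ge1$ and $i$ belongs to exactly one parent, let
$$
a_d=\P(X\in\Pl,\ i\in X),\qquad b_d=\P(X\in\Pl,\ i\notin X).
$$
Let $S_m$ be binomial with parameters $(m,1/2)$, let $Y$ be an independent Poisson variable of mean $1$, and set
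$$
\hat w_d=\P(S_{2d}+Y=d),\quad \hat a_d=\tfrac12\P(S_{2d-1}+Y=d-1),\quad \hat b_d=\tfrac12\P(S_{2d-1}+Y=d).
$$
Note that $\hat w_d=\hat a_d+\hat b_d$ for $d\ge1$.

\begin{lem}\label{weights}
\begin{enumerate}[(i)]
\item The numbers $w_d,a_d,b_d$ equal $\hat w_d,\hat a_d,\hat b_d$ up to a factor $1+O(k/n)$, and all are $\asymp(d+1)^{-1/2}$. If $i$ belongs to both parents, then $\P(X\in\Pl,i\notin X)\asymp w_d/n$. If it belongs to neither, then $\P(X\in\Pl,i\in X)\le Cw_d/n$.
\item The sequence $(\hat w_d)$ is nonincreasing.
\item For $d\ge0$ we have $2\hat b_{d+1}\ge\hat w_d$, with strict inequality if $d\ge1$.
\item For $d\ge1$ we have $\hat b_d-\hat a_d\ge \hat w_d/(e(d+1))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be a set of at most two loci and $m=|(A\triangle B)\setminus I|$. Then $|X\setminus I|$ has the law of $|(A\cap B)\setminus I|+S_m+Y'$. Here $Y'$ is the net number of zeros created by mutation at the loci outside $I$ where the parents agree. It is independent of $S_m$, and its total variation distance to $Y$ is $O(k/n)$. The point probabilities of $S_m$ are at most $C(m+1)^{-1/2}$, so
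\begin{equation}\label{local}
\P(S_m+Y'=j)=\P(S_m+Y=j)+O\big(\tfrac kn(m+1)^{-1/2}\big).
\end{equation}
The probability on the right is always $O((m+1)^{-1/2})$, and it is of this order when $j\ge0$ and $|j-m/2|\le2$. Taking $I=\emptyset$ and $I=\{i\}$ gives (i).

Point (ii) follows from Fourier inversion, because $\cos(\sin\theta)>0$ and
$$
\hat w_d=\frac1{2\pi}\int_{-\pi}^{\pi}\cos^{2d}(\theta/2)\,e^{\cos\theta-1}\cos(\sin\theta)\,d\theta .
$$
Let $s_j=\P(S_{2d}=d-j)$. This is even in $j$ and nonincreasing for $j\ge0$. We have
$$
2\hat b_{d+1}-\hat w_d=\frac1{2e}\sum_{j\ge0}\frac{s_{j-1}-s_j}{j!}.
$$
The terms $j=0$ and $j=1$ cancel, the others are nonnegative, and the term $j=2$ is positive if $d\ge1$. This proves (iii). Finally, given $S_{2d}=d-j$, a fixed one of the $2d$ coins is a success with probability $(d-j)/(2d)$. Thus
$$
\hat b_d-\hat a_d=\sum_{j\ge0}\frac jd\,\frac{s_j}{e\,j!}\ge\frac{s_1}{ed}=\frac{s_0}{e(d+1)}\ge\frac{\hat w_d}{e(d+1)}.\qedhere
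$$
\end{proof}

\begin{rem}
Point (iii) is an instance of Darroch's rule \cite{Darroch} that an integer mean of a sum of Bernoulli variables is a mode. It uses the value $1/n$ of the mutation rate. The equality $2\hat b_1=\hat w_0$ says that a rare mutant in a monomorphic population is critical, a fact that is already visible in \cite{Dang18,DEJK}.
\end{rem}

\section{A Lyapunov function for the allele proportions}\label{lyap}

In this section we fix a locus $i$. The proportion $p_i$ need not decrease under $\Psi$, since a large clone can outgrow a diverse background. We first show that it does decrease when the loci are negatively dependent. We then write a general population as a mixture of such laws.

\subsection{Negatively dependent parents}

The definition of strongly Rayleigh measures, and the properties that we use, are given in Appendix \ref{tech}. Dirac masses are strongly Rayleigh. For probability measures $\rho,\rho'$ on $\Pl$ we write $\rho*\rho'=Q(\rho,\rho')/|Q(\rho,\rho')|$.

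\begin{lem}\label{key}
There are constants $c_0\in(0,1/2]$ and $C_0$ with the following property. Let $\rho,\rho'$ be strongly Rayleigh probability measures on $\Pl$, and set $p=1-q=p_i(\rho)$ and $p'=1-q'=p_i(\rho')$. Then $\rho M$ and $\rho*\rho'$ are strongly Rayleigh, and
\begin{equation}\label{keyineq}
p_i(\rho*\rho')\le\frac{p+p'}2-\frac{c_0}{2k}\big(pq'^2+p'q^2\big)-\frac{c_0}n+\frac{C_0}{2n}(q+q').
\end{equation}
\end{lem}

\begin{proof}
Let $g,g'$ be the generating polynomials of $\rho,\rho'$. The generating polynomial of the recombinant, before mutation, is obtained from $gg'$ by the linear substitutions $1\mapsto1$, $z_j\mapsto(1+z_j)/2$, $z_j^2\mapsto z_j$ in each variable. Such a substitution is a polarization followed by setting the new variable to $1$, so it preserves stability. Mutation sends a generating polynomial $f$ to
$$
\prod_j(1-u+uz_j)\cdot f\Big(\Big(\frac{u+(1-u)z_j}{1-u+uz_j}\Big)_{j\in[n]}\Big).
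$$
As $u<1/2$, these M\"obius maps preserve the upper half-plane, so stability is again preserved. It remains to condition on having $k$ zeros, which is allowed by Proposition \ref{SR}(ii). This proves the first claim.

Let $(A^1,A^0)$ be the coupling of Lemma \ref{cover} for $\rho$. Thus $A^1$ has law $\rho(\cdot\,|\,i\in A)$, $A^0$ has law $\rho(\cdot\,|\,i\notin A)$, and $A^0$ is obtained from $A^1$ by replacing $i$ with another locus. If $p\in\{0,1\}$, we define the missing set by any such exchange; it will receive weight zero. Let $(B^1,B^0)$ be an independent coupling of the same kind for $\rho'$, and $d_{xy}=d(A^x,B^y)$. Since $i\in A^1\setminus B^0$ and $A^1\cap B^0\subset A^0\cap B^0$,
\begin{equation}\label{dist}
d_{10}\ge1,\qquad d_{10}\in\{d_{11},d_{11}+1\},\qquad d_{00}\le d_{10}.
\end{equation}
The same holds for $d_{01}$. The four distances differ by at most $2$, and $Z=|Q(\rho,\rho')|$ is a convex combination of the four numbers $\E[w_{d_{xy}}]$. By Lemma \ref{weights}(i), each of these numbers is $\asymp Z$.

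Set $\bar p=(p+p')/2$. We have $Z(\bar p-p_i(\rho*\rho'))=\E[\bar p-\mathbf 1_{i\in X};X\in\Pl]$, where the parents are drawn from $\rho$ and $\rho'$. Splitting according to which parents contain $i$, we find that this is at least $\E[D]+Z(c\,pp'-Cqq')/n$, where
\begin{align*}
D={}&-pp'(1-\bar p)w_{d_{11}}+pq'\big(\bar p\,b_{d_{10}}-(1-\bar p)a_{d_{10}}\big)\\
&+qp'\big(\bar p\,b_{d_{01}}-(1-\bar p)a_{d_{01}}\big)+qq'\bar p\,w_{d_{00}}.
\end{align*}
We regroup the terms as $D=pq'D_{10}+qp'D_{01}$, where
$$
D_{10}=-\frac{p'}2w_{d_{11}}+\bar p\,b_{d_{10}}-(1-\bar p)a_{d_{10}}+\frac q2w_{d_{00}}
$$
and $D_{01}$ is defined symmetrically. By \eqref{dist} and Lemma \ref{weights}(ii)--(iv), we have $\hat w_{d_{11}}\le2\hat b_{d_{10}}$ and $\hat w_{d_{00}}\ge\hat a_{d_{10}}+\hat b_{d_{10}}$. Moreover $-p'+\bar p+q/2=q'/2$ and $q/2-(1-\bar p)=-q'/2$. Hence
$$
D_{10}\ge\frac{q'}2\big(\hat b_{d_{10}}-\hat a_{d_{10}}\big)-\frac{Ck}nw_{d_{10}}\ge\Big(\frac{cq'}k-\frac{Ck}n\Big)w_{d_{10}}.
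$$
Taking expectations and dividing by $Z$ gives
$$
\bar p-p_i(\rho*\rho')\ge\frac ck(pq'^2+p'q^2)-\frac{Ck}n(pq'+p'q)+\frac cn\,pp'-\frac Cn\,qq'.
$$
Now $Ckq'/n\le cq'^2/(2k)+O(k^3/n^2)$, the same holds for $q$, and $k^3/n^2=o(1/n)$. Together with $pp'\ge1-q-q'$ and $qq'\le q+q'$, this yields \eqref{keyineq}.
\end{proof}

\subsection{Reproductive values}

A \emph{word of length $j$} is a product, in any order, of $j$ operators $Q_B$ with arbitrary $B\in\Pl$ and of any number of operators $M$. For instance, $Q_{B_1}\cdots Q_{B_j}1(A)$ is the probability that a line of descent started at $A$, and crossed successively with $B_1,\dots,B_j$, stays on the plateau. Such functions play the role of Fisher's reproductive value (see \cite{BE}). The next result says that they depend only moderately on $A$, however long the line. It is proved in Appendix \ref{proofharnack}.

\begin{pro}\label{harnack}
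There are a number $1\le R\le\exp(C\log^2k)$ and an integer $1\le L\le C(\log n+\log^2k)$ such that $\max Wh\le R\min Wh$ in each of the following cases:
\begin{enumerate}[(a)]
\item $W$ is any word and $1\le h\le2$;
\item $W$ is a word of length at least $L$ and $h\ge0$.
\end{enumerate}
\end{pro}

Let $\mathcal C$ be the set of nonzero linear combinations, with nonnegative coefficients, of the functions $W1$, where $W$ is a word. This cone contains $1$ and is stable under $M$ and every $Q_B$. Each $h\in\mathcal C$ satisfies $\max h\le R\min h$.

\subsection{Definition and properties of the Lyapunov function}

Let $\sigma$ be a nonzero finite measure on $\Pl$. We define $\ell_i(\sigma)$ as the infimum of the numbers $x\in[0,1]$ for which there is a finite decomposition $\sigma=\sum_j\alpha_j\rho_j$, with $\alpha_j>0$ and $\rho_j$ strongly Rayleigh probability measures, such that
\begin{equation}\label{defell}
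\sum_j\alpha_j\,p_i(\rho_j)\,\rho_j(h)\le x\,\sigma(h)\qquad\text{for all }h\in\mathcal C.
\end{equation}
Thus $\ell_i(\sigma)$ bounds the proportion of zeros at locus $i$, whichever reproductive value is used to weight the components. It does not change when $\sigma$ is multiplied by a constant. We also introduce the function
$$
\varphi(x)=x-\frac{c_0}kx(1-x)^2-\frac{c_0}n+\frac{C_0}n(1-x),
$$
which is increasing on $[0,1]$.

\begin{lem}\label{ell}
Let $\sigma,\sigma'$ be nonzero finite measures on $\Pl$.
\begin{enumerate}[(i)]
\item $p_i(\sigma)\le\ell_i(\sigma)\le1-(1-p_i(\sigma))/R$.
\item Suppose that $\ell_i(\sigma)\le x$ and $\ell_i(\sigma')\le x'$, and let $\omega=|\sigma'|/|\sigma+\sigma'|$. Then $\ell_i(\sigma+\sigma')\le x\vee x'$, and
$$\ell_i(\sigma+\sigma')\le x+R\omega(x'-x)_+-\frac\omega R(x-x')_+ .$$
\item $\ell_i(\sigma M)\le\ell_i(\sigma)\vee(k/n)$.
\item $\ell_i(Q(\sigma,\sigma))\le\varphi(\ell_i(\sigma))$.
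\end{enumerate}
\end{lem}

\begin{proof}
For the lower bound in (i), take $h=1$. For the upper bound, decompose $\sigma$ into Dirac masses and use $\sigma(h\mathbf 1_{i\notin A})\ge(1-p_i(\sigma))\sigma(h)/R$. For (ii), concatenate two decompositions and note that $\sigma'(h)/(\sigma+\sigma')(h)$ lies in $[\omega/R,\,1\wedge R\omega]$.

For the last two points, fix a decomposition satisfying \eqref{defell} for some $x$. Let $\gamma=O(1/n)$ be the probability that $M$ removes a given zero. By symmetry between the loci,
$$
p_i(\rho M)=(1-\gamma)p_i(\rho)+\frac{\gamma k}{n-k}(1-p_i(\rho))=\beta\,p_i(\rho)+(1-\beta)\frac kn,
$$
where $\beta=1-\gamma n/(n-k)\in[0,1]$. Point (iii) follows from $\sigma M=\sum_j\alpha_j\rho_jM$ and \eqref{defell} applied to $Mh$.

For (iv) we use the decomposition $Q(\sigma,\sigma)=\sum_{j,l}\alpha_j\alpha_l|Q(\rho_j,\rho_l)|\,\rho_j*\rho_l$. Fix $h\in\mathcal C$, and draw a pair $(J,J')$ with probabilities proportional to $\alpha_j\alpha_lQ(\rho_j,\rho_l)(h)$. We have to bound $\E[p_i(\rho_J*\rho_{J'})]$. The pair is exchangeable. By \eqref{bilin}, $Q(\rho_j,\rho_l)(h)=\rho_l(h_j)$, where $h_j=\sum_B\rho_j(B)Q_Bh$ belongs to $\mathcal C$. Writing $p=p_i(\rho_J)$ and $p'=p_i(\rho_{J'})$, we deduce from \eqref{defell} that $\E[p'|J]\le x$. Jensen's inequality then gives $\E[p(1-p')^2]\ge(1-x)^2\E[p]$. By \eqref{keyineq},
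$$
\E[p_i(\rho_J*\rho_{J'})]\le\E[p]\Big(1-\frac{c_0}k(1-x)^2-\frac{C_0}n\Big)+\frac{C_0-c_0}n\le\varphi(x),
$$
because $\E[p]\le x$. We conclude by letting $x$ decrease to $\ell_i(\sigma)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{proof1}

In this section $\mu\ge n^{C_1}k^{C_1\log k}$ with $C_1$ large, and
$$
\tau=\lceil(\mu+1)\sqrt n\rceil,\qquad H=\lceil4n/c_0\rceil\tau\le C\mu n^{3/2},\qquad \varepsilon=\frac1{Rn^2}.
$$
Over $H$ steps the map $\Psi$ may amplify small errors exponentially, so we cannot compare $\nu_t$ with $\Psi^t(\nu_0)$. We instead construct from $\nu$ a smoothed population, which has almost the same proportions and almost solves the deterministic equation at every genotype. We then apply the Lyapunov function to it.

\subsection{Comparison with a smoothed population}

For $s\le t\le H$ let $\Pi_{s,t}=P_{\nu_s}\cdots P_{\nu_{t-1}}$, with $\Pi_{t,t}=\mathrm{Id}$. This is a polynomial in $M$ of degree at most $H$. Its coefficients are random and nonnegative. Since $|Q(\nu,\nu)|\ge c/\sqrt k$, their sum is at most $\exp(-c\eta(t-s)/\sqrt k)$. For a sequence $\sigma=(\sigma_t)_{t\le H}$ of measures, define
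$$
(\T\sigma)_t=\nu_0\Pi_{0,t}+\eta r\sum_{s<t}Q(\sigma_s,\sigma_s)\Pi_{s+1,t}.
$$
Iterating Proposition \ref{semimart} gives
\begin{equation}\label{duhamel}
\nu_t-(\T\nu)_t=\sum_{s=1}^t\xi_s\Pi_{s,t}.
\end{equation}
The iterates of $\T$ are sums over binary pedigrees, as is classical for recombination equations \cite{RRS}.

\begin{lem}\label{smooth}
Let $\sigma=\T^L\nu$. With probability at least $1-1/n$, for all $t\le H$ and $i\in[n]$,
\begin{equation}\label{pointwise}
e^{-\varepsilon}(\T\sigma)_t\le\sigma_t\le e^{\varepsilon}(\T\sigma)_t\quad\text{as measures},
\end{equation}
and $\big||\sigma_t|-1\big|+|p_i(\sigma_t)-p_i(\nu_t)|\le C\varepsilon$.
\end{lem}

\begin{proof}
Let $\mathcal G_0$ be the set of indicators of single genotypes. Let $\mathcal H_0$ consist of the function $1$ and of the functions $A\mapsto1+\mathbf 1_{i\in A}$. Define
$$
\mathcal G_{j+1}=\{Q_BM^mg:\ g\in\mathcal G_j,\ B\in\Pl,\ 0\le m\le H\},
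$$
define $\mathcal H_{j+1}$ from $\mathcal H_j$ in the same way, and let $\mathcal G=\mathcal G_L\cup\mathcal H_0\cup\dots\cup\mathcal H_L$. These families are deterministic. By Proposition \ref{harnack}, $\max g\le R\,\nu_t(g)$ for all $g\in\mathcal G$.

\medskip\noindent\textit{First step: the martingale terms.}
Let $\Xi_t=\xi_1+\dots+\xi_t$. For $g\in\mathcal G$ and $m\le H$, Azuma's inequality gives
$$
\P\Big(\max_{t\le H}|\Xi_t(M^mg)|>\mu^{-1/4}\max g\Big)\le2\exp\big(-c\sqrt\mu/n^{3/2}\big).
$$
The logarithm of the number of pairs $(g,m)$ is at most $CkL\log(nH)\le C\sqrt n\log\mu$. If $C_1\ge10$, then with probability at least $1-1/n$ none of these events occurs. We assume from now on that this is so, and the rest of the proof is deterministic.

By summation by parts, the right side of \eqref{duhamel} equals
$$
\Xi_t+\sum_{s=1}^{t-1}\Xi_s(P_{\nu_s}-\mathrm{Id})\Pi_{s+1,t}.
$$
The absolute values of the coefficients of the polynomial $(P_{\nu_s}-\mathrm{Id})\Pi_{s+1,t}$ sum to at most $2\eta$. Hence for $g\in\mathcal G$ and $t\le H$,
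\begin{equation}\label{weak}
|\nu_t(g)-(\T\nu)_t(g)|\le(1+2\eta H)\mu^{-1/4}R\,\nu_t(g)\le2^{-L-1}\varepsilon\,\nu_t(g).
\end{equation}
The last inequality holds when $\mu^{1/4}\ge Cn^{7/2}R^22^L$. By the bounds on $R$ and $L$, this is the case for $C_1$ large enough.

\medskip\noindent\textit{Second step: propagation of relative errors.}
Say that two sequences of measures $\zeta,\zeta'$ are $\theta$-close on a family if $e^{-\theta}\zeta_t(g)\le\zeta'_t(g)\le e^\theta\zeta_t(g)$ for all $t\le H$ and all $g$ in the family. Suppose that they are $\theta$-close on $\mathcal G_{j+1}$. For $g\in\mathcal G_j$ and $m\le H$, formula \eqref{bilin} and the symmetry of $Q$ give
$$
Q(\zeta'_s,\zeta'_s)(M^mg)\le e^\theta Q(\zeta_s,\zeta'_s)(M^mg)\le e^{2\theta}Q(\zeta_s,\zeta_s)(M^mg),
$$
and the roles of $\zeta$ and $\zeta'$ can be exchanged. Thus $\T\zeta$ and $\T\zeta'$ are $2\theta$-close on $\mathcal G_j$. The same holds for the families $\mathcal H_j$.

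By \eqref{weak}, $\nu$ and $\T\nu$ are $2^{-L}\varepsilon$-close on $\mathcal G$. Starting from $\mathcal G_L$, we find that $\sigma$ and $\T\sigma$ are $\varepsilon$-close on $\mathcal G_0$, which is \eqref{pointwise}. Starting from $\mathcal H_j$, we find that $\T^j\nu$ and $\T^{j+1}\nu$ are $2^{j-L}\varepsilon$-close on $\mathcal H_0$. Summing over $j<L$ shows that $\nu$ and $\sigma$ are $\varepsilon$-close on $\mathcal H_0$, which gives the last claim.
\end{proof}

\subsection{Decay of the proportions}

\begin{lem}\label{decay}
For every initial population on $\Pl$, with probability at least $1-1/n$ we have $p_i(\nu_H)\le2n^{-1/2}$ for all $i\in[n]$.
\end{lem}

\begin{proof}
We work on the event of Lemma \ref{smooth} and fix $i$. For $\tau\le t\le H$, let
$$
\tilde\sigma_t=e^{-\varepsilon}\eta r\sum_{s=t-\tau}^{t-1}Q(\sigma_s,\sigma_s)\Pi_{s+1,t}.
$$
By \eqref{pointwise}, $\sigma_t-\tilde\sigma_t$ is a nonnegative measure. The terms of $(\T\sigma)_t$ that we have dropped have total mass at most $C(1+\eta H)\exp(-cn^{3/8})$. This is less than $\varepsilon$, because $R\le\exp(C\log^2n)$. Hence $|\sigma_t-\tilde\sigma_t|\le C\varepsilon$.

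Next, we claim that $\varphi(x)\vee(k/n)\le x-c_0/(2n)$ for $x\in[n^{-1/2},1]$. For $k/n$ this follows from $k\le n^{1/4}$. For $\varphi$ it is immediate if $C_0(1-x)\le c_0/2$. Otherwise it follows from $c_0x(1-x)^2/k\ge cn^{-3/4}\ge C_0/n$.

Suppose that $\ell_i(\sigma_s)\le x$ for $t-\tau\le s<t$, with $x\in[n^{-1/2},1]$. Lemma \ref{ell}(ii)--(iv) gives $\ell_i(\tilde\sigma_t)\le x-c_0/(2n)$. Applying Lemma \ref{ell}(ii) once more, with $x'=1$, we get
$$
\ell_i(\sigma_t)\le x-\frac{c_0}{2n}+CR\varepsilon\le x-\frac{c_0}{4n}.
$$
By induction on $j$, $\ell_i(\sigma_t)\le(1-jc_0/(4n))\vee n^{-1/2}$ for $j\tau\le t\le H$. In particular $p_i(\sigma_H)\le n^{-1/2}$, and Lemma \ref{smooth} transfers this bound to $\nu_H$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th1}}

Two arbitrary genotypes $A,B\subset[n]$ produce the optimum by recombination and mutation with probability
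\begin{equation}\label{hit}
(1-u)^n\,\big(2(1-u)\big)^{-|A|-|B|}\,\big(4u(1-u)\big)^{|A\cap B|}.
\end{equation}
Let $\lambda_t$ be the conditional probability, given $\F_t$, that step $t+1$ produces the optimum, and let $\lambda_*=r4^{-k}/e$. If all individuals have at least $k$ zeros, then \eqref{hit} gives
\begin{equation}\label{hazard}
\lambda_t\le r4^{-k}(1-u)^{n-2k}+n^{-k}=(1+o(1))\lambda_*.
\end{equation}
This property of the population persists until time $T$, since an offspring in the valley is removed at once. The lower bound of the theorem follows.

For the upper bound we start on $\Pl$. Two independent parents have a common zero with probability at most $\sum_ip_i(\nu_t)^2\le k\max_ip_i(\nu_t)$. By Lemma \ref{decay}, the Markov property and \eqref{hit}, we have $\E[\lambda_{t+H}|\F_t]\ge(1-o(1))\lambda_*$. Moreover $\E[\sum_{t<T}\lambda_t]=\P(T<\infty)\le1$. Using \eqref{hazard} we get
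$$
(1-o(1))\lambda_*\E[T]\le\E\Big[\sum_{t<T}\lambda_{t+H}\Big]\le1+(1+o(1))\lambda_*H.
$$
Thus $\E[T]\le(1+o(1))(1/\lambda_*+H)$. Adding the bound of Lemma \ref{climb} completes the proof.

\section{Proof of Theorem \ref{th2}}\label{proof2}

In this section $k$ is fixed, and so is $R$. The loss of a frequent zero has two periods. In the first one the other allele is rare, and we estimate its births and deaths directly. The second one starts when this allele has reached a proportion $\delta$, and it is governed by $\Psi$. We begin with the second period.

\subsection{Comparison with the deterministic system}

\begin{lem}\label{soft}
For every $\delta\in(0,1/2)$ there are a positive integer $\theta$ and a constant $C_\delta$ such that, if $n,\mu\ge C_\delta$ and $p_i(\nu_0)\le1-\delta$, then
$$
\P\big(p_i(\nu_t)>\delta\text{ for some }t\in[\theta\mu,2\theta\mu]\big)\le C_\delta e^{-\mu/C_\delta}.
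$$
\end{lem}

\begin{proof}
Let $\sigma_t=\Psi^t(\nu_0)$. By Lemma \ref{ell}(i), $\ell_i(\sigma_0)\le1-\delta/R$. There is $\gamma>0$, independent of $n$, such that for large $n$ and all $x\in[\delta/2,1-\delta/R]$ we have $k/n\le x$ and $\varphi(x)\le x-\gamma$. Suppose that $\ell_i(\sigma_t)\le x$ for such an $x$. Then $\ell_i(\sigma_tP_{\sigma_t})\le x$ and $\ell_i(Q(\sigma_t,\sigma_t))\le x-\gamma$. The measure $\eta rQ(\sigma_t,\sigma_t)$ has mass at least $c\eta$, so Lemma \ref{ell}(ii) gives $\ell_i(\sigma_{t+1})\le x-c\eta\gamma/R$. Hence there is $\theta$, independent of $n$ and $\mu$, such that
$$
p_i(\sigma_t)\le\ell_i(\sigma_t)\le\delta/2\qquad\text{for all }t\ge\theta\mu .
$$

The map $(\Psi-\mathrm{Id})/\eta$ is polynomial. On the set of probability measures, its first two derivatives are bounded for the norm $\|\cdot\|_1$, uniformly in $n$ and $\mu$. By the chain rule, the same is true of $\Psi^m$, uniformly in $m\le2\theta\mu$. Fix $t\le2\theta\mu$ and set $U_s=p_i\circ\Psi^{t-s}$. By Proposition \ref{semimart},
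$$
p_i(\nu_t)-p_i(\sigma_t)=\sum_{s=1}^t\Big(U_s\big(\Psi(\nu_{s-1})+\xi_s\big)-U_s\big(\Psi(\nu_{s-1})\big)\Big).
$$
By Taylor's formula, each term is a martingale increment of size $O(1/\mu)$ plus a remainder $O(1/\mu^2)$, with constants depending on $\theta$. Azuma's inequality shows that the sum exceeds $\delta/2$ with probability exponentially small in $\mu$. A union bound over $t$ ends the proof.
\end{proof}

\subsection{Invasion of a rare allele}

Let $\delta\le1/(2k)$ and let $K\subset[n]$ be nonempty. We say that $\nu$ \emph{has core $K$} if $p_i(\nu)>1-\delta$ for $i\in K$ and $p_i(\nu)\le\delta$ for $i\notin K$. Since $\sum_ip_i(\nu)=k$, at most $k$ loci can have a proportion above $1-\delta$.

\begin{lem}\label{hard}
There is $\delta\in(0,1/(2k)]$ such that, for large $n$ and every nonempty $K$, the expected time until $\nu_t$ ceases to have core $K$ is at most $Cn\mu$.
\end{lem}

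\begin{proof}
The constants below do not depend on $\delta$. Let $\nu_t=\nu$ have core $K$. The \emph{type} of a genotype $A$ is $|K\setminus A|$. Let $m_j$ be the proportion of type $j$, and $m=1-m_0\le k\delta$. Let $\mathcal V$ be the set of genotypes of type $1$ if $|K|<k$, and of type $1$ or $2$ if $|K|=k$. Set $V_t=\nu_t(\mathcal V)\le m$. By Proposition \ref{semimart},
$$
\eta^{-1}\E[V_{t+1}-V_t|\F_t]=r\big(Q(\nu,\nu)(\mathcal V)-|Q(\nu,\nu)|V_t\big)+(1-r)w_0(\nu M-\nu)(\mathcal V).
$$
The last term is at least $-Cm/n$, because $M(A,A)=1-O(1/n)$. Two parents of type $0$ produce a genotype of $\Pl$ of type $1$ with probability at least $c/n$. Indeed it suffices that recombination copies the first parent, and that mutation removes one zero of $K$ and creates one other zero. Hence
$$
\eta^{-1}\E[V_{t+1}-V_t|\F_t]\ge\frac{c-Cm}n+rD,
$$
where $D$ is the contribution to $Q(\nu,\nu)(\mathcal V)$ of the pairs that are not both of type $0$, minus $|Q(\nu,\nu)|V_t$. We will show that $D\ge-Cm/n$ when $\delta$ is small. The drift of $V_t$ is then at least $c\eta/n$ for $\delta$ small enough. Since $V_t\in[0,1]$, optional stopping gives the result.

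\medskip\noindent\textit{First case: $d:=k-|K|\ge1$.}
Given $A$, a mate $B$ drawn from $\nu$ has type $0$ and satisfies $A\cap B\subset K$ with probability at least $1-2k\delta$. On this event, $d(A,B)$ equals $d$ plus the type of $A$. In particular $|Q(\nu,\nu)|\le w_d+3k\delta$. If $A$ has type $1$, such a pair has an offspring in $\mathcal V$ with probability at least $b_{d+1}-C/n$. Counting both orders of the parents, we get
$$
D\ge m_1\big(2\hat b_{d+1}-\hat w_d-C\delta-C/n\big).
$$
By the strict inequality in Lemma \ref{weights}(iii), this is nonnegative for small $\delta$ and large $n$.

\medskip\noindent\textit{Second case: $|K|=k$.}
The only genotype of type $0$ is $K$, and the type of $A$ is $d(A,K)$. We have
$$
e\hat w_0=1,\qquad e\hat w_1=\tfrac34,\qquad e\hat w_2=\tfrac{21}{32},\qquad e\hat b_1=\tfrac12 .
$$
Lemma \ref{weights}(i)--(ii) gives $e|Q(\nu,\nu)|\le1-m_0m_1/2+O(1/n)$. Up to errors $O(1/n)$, we have the following lower bounds on $e\,Q(A,B;\mathcal V)$.
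\begin{enumerate}
\item[$\bullet$] For types $(0,1)$ the bound is $e\hat b_1=1/2$.
\item[$\bullet$] For types $(0,2)$ or $(1,1)$ it is $21/32-1/16=19/32$. Indeed $d(A,B)\le2$ and $|K\setminus(A\cap B)|\le2$, so an offspring in $\Pl$ has type at most $2$ unless mutation hits $K$. It equals $K$ with probability at most $1/(16e)+O(1/n)$: without a mutation at a prescribed locus this requires $A\cap B\subset K\subset A\cup B$, and then $d(A,B)=2$.
\item[$\bullet$] For types $(0,j)$ with $j\ge3$ it is $4^{-k}$, since recombination alone can produce a genotype of $\Pl$ of type $1$.
\end{enumerate}
Set $m_*=\sum_{j\ge2}m_j$, so that $m_0=1-m_1-m_*$. If $m_0\ge15/16$, then
\begin{align*}
eD+\frac{Cm}n&\ge m_0m_1+\frac{19}{16}m_0m_2+\frac{19}{32}m_1^2+4^{-k}m_0(m_*-m_2)-(m_1+m_2)\Big(1-\frac{m_0m_1}2\Big)\\
&\ge m_1^2\Big(\frac{m_0}2-\frac{13}{32}\Big)+m_*(c-m_1).
\end{align*}
This is nonnegative for small $\delta$.
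\end{proof}

\subsection{End of the proof of Theorem \ref{th2}}

We start on $\Pl$. Take $\delta$ from Lemma \ref{hard} and $\theta$ from Lemma \ref{soft}. Let $H=6C_3n\mu$, where $C_3$ is a large integer chosen below. Let $G$ be the event that, for all $i\in[n]$ and $s\le H$,
$$
p_i(\nu_s)\le1-\delta\quad\Longrightarrow\quad p_i(\nu_t)\le\delta\ \text{ for all }t\in[s+\theta\mu,s+2\theta\mu].
$$
By Lemma \ref{soft} and the Markov property, $\P(G^c)\le n(H+1)C_\delta e^{-\mu/C_\delta}$. Since $\delta\le1-\delta$, on $G$ the implication can be iterated, and its conclusion holds for all $t\in[s+\theta\mu,H]$.

Let $K_t$ be the set of loci $i$ such that $p_i(\nu_s)>1-\delta$ for all $s\le t$. These sets decrease with $t$, and $|K_0|\le k$. We define stopping times, starting from $s_0=0$. If $K_{s_j}$ is empty, let $s_{j+1}=s_j$. Otherwise let $s_{j+1}$ be the first time $t\ge s_j+\theta\mu$ at which $\nu_t$ does not have core $K_{s_j}$. Lemma \ref{hard} gives $\E[s_k]\le Cn\mu$. We choose $C_3\ge\theta$ so that $\P(s_k>H/3)\le1/8$. We then choose $C_2$ so that $\P(G^c)\le1/8$ when $\mu\ge C_2\log n$.

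Consider the event $G\cap\{s_k\le H/3\}$. If $j<k$ and $K_{s_j}$ is nonempty, all loci outside $K_{s_j}$ have proportion at most $\delta$ at time $s_{j+1}$. Some locus of $K_{s_j}$ therefore has proportion at most $1-\delta$ at that time, and $K_{s_{j+1}}$ is strictly smaller than $K_{s_j}$. Hence $K_{s_k}=\emptyset$, and $\max_ip_i(\nu_t)\le\delta$ for all $t\in[H/2,H]$.

Whenever $\max_ip_i(\nu_t)\le\delta$, two parents are disjoint with probability at least $1-k\delta\ge1/2$. By \eqref{hit}, the next step then produces the optimum with probability at least $c$. Thus
$$
\P(T>H)\le\tfrac14+(1-c)^{H/2}\le\tfrac12 .
$$
This holds for every initial population on $\Pl$, so $\E[T]\le2H$ by the Markov property. Lemma \ref{climb} gives the bound for a general initial population.

\appendix

\section{Technical results}\label{tech}

A real polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. A probability measure $\rho$ on the subsets of a finite set is \emph{strongly Rayleigh} if its generating polynomial $\sum_A\rho(A)\prod_{j\in A}z_j$ is stable. Product measures, and in particular Dirac masses, are examples. We use the following facts. For (i), see \cite{BB,BBL}; points (ii) and (iii) are proved in \cite[Section 4]{BBL}.

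\begin{pro}\label{SR}
\begin{enumerate}[(i)]
\item A product of stable polynomials is stable. Giving a real value to one variable of a stable polynomial yields a stable polynomial or zero. If a stable polynomial has degree at most $2$ in $z$, then its polarization, obtained by the linear substitution $1\mapsto1$, $z\mapsto(z+z')/2$, $z^2\mapsto zz'$, is stable.
\item A strongly Rayleigh measure conditioned on an event $\{|A|=s\}$ of positive probability is strongly Rayleigh.
\item Under a strongly Rayleigh measure, two increasing functions of disjoint sets of coordinates have nonpositive covariance.
\end{enumerate}
\end{pro}

We also use two classical results. By Strassen's theorem \cite{Strassen}, two stochastically ordered laws on a finite partially ordered set admit an ordered coupling. By the FKG inequality \cite{FKG}, increasing functions are nonnegatively correlated under a law $\pi$ on a finite distributive lattice such that $\pi(x\vee y)\pi(x\wedge y)\ge\pi(x)\pi(y)$.

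The next lemma is a case of the stochastic covering property of \cite{FM,PP}.

\begin{lem}\label{cover}
Let $\rho$ be strongly Rayleigh and supported on sets of one cardinality, with $0<\rho(i\in A)<1$. Then $A^1\sim\rho(\cdot\,|\,i\in A)$ and $A^0\sim\rho(\cdot\,|\,i\notin A)$ can be coupled so that $A^0$ is obtained from $A^1$ by replacing $i$ with another element. Moreover, the laws obtained by conditioning a product measure, with parameters in $(0,1)$, on different cardinalities can be coupled so that the sets are nested.
\end{lem}

\begin{proof}
By Proposition \ref{SR}(iii), $A^1\setminus\{i\}$ is stochastically smaller than $A^0$. Their sizes differ by one, and Strassen's theorem gives the coupling. For the second claim, add an independent fair coordinate $i$ to the product measure and condition on total size $s+1$. The first claim couples the sizes $s$ and $s+1$, and these couplings can be composed.
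\end{proof}

The last estimate is essentially Lemma 1 of \cite{Dang18}. We include a proof that covers every initial population.

\begin{lem}\label{climb}
From any initial population, the expected time until the optimum appears or the whole population lies in $\Pl$ is at most $C(n\sqrt k\,\mu\log\mu+n\log n)$.
\end{lem}

\begin{proof}
The minimal fitness never decreases. While it is constant, the number of least fit individuals never increases, and it drops by one whenever a strictly fitter offspring is born. Let $z\notin\{0,k\}$ be the number of zeros of a least fit individual. We bound the time spent at this level, using only steps with recombination.

Suppose that $z<k$. All individuals have at least $z$ zeros. The size of a recombinant is symmetric about its mean, so it is at least $z$ with probability at least $1/2$. After mutation there are more than $z$ zeros with probability at least $c$, and the offspring is then fitter. This level costs $O(\mu)$ steps in expectation.

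Suppose that $z>k$. All sizes lie in $[k,z]$. We claim that the size $N$ of the recombinant of two different genotypes lies in $[k,z-1]$ with probability at least $c/\sqrt k$. Indeed $N$ is a shifted, nondegenerate, symmetric binomial variable, with mean $s\in[k,z]$ and variance at most $s/2$. If $s\le16k$, one of its possible values lies in $[k,z-1]$ within distance $1$ of $s$, and this value has probability at least $c/\sqrt k$. If $s>16k$, then $\P(N<s)\ge1/4$, while $\P(N<k)\le1/8$ by Chebyshev's inequality. This proves the claim.

No bit mutates with probability at least $1/4$. If $j\ge1$ individuals have fewer than $z$ zeros, we consider the event that one of them is the first parent. It shows that a fitter offspring is born with probability at least $cj/(\mu\sqrt k)$. If $j=0$, this probability is at least $c\min(k^{-1/2},z/n)$, since for equal parents it suffices to flip exactly one zero. The level thus costs at most $C(\sqrt k\,\mu\log\mu+n/z)$ steps in expectation. We conclude by summing over $z$.
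\end{proof}

\section{Proof of Proposition \ref{harnack}}\label{proofharnack}

For a positive function $h$ on $\Pl$, set
$$
\Gamma(h)=\max_{d(A,A')=1}\frac{h(A')}{h(A)},\qquad \osc h=\log\frac{\max h}{\min h}\le k\log\Gamma(h).
$$
We first bound $\Gamma$, and then use a coupling to bound the oscillation.

\begin{lem}\label{lip}
There is a constant $\kappa\in(0,1)$ such that $\Gamma(Q_Bh)\le4+\kappa\Gamma(h)$ for all $B\in\Pl$ and $h>0$. Moreover $\Gamma(Mh)\le\Gamma(h)$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma(h)$, and let $A'$ be obtained from $A$ by replacing $i$ with $j$. The transposition of $i$ and $j$ sends $M(A,\cdot)$ to $M(A',\cdot)$ and moves every genotype by a distance at most $1$. This proves the second claim.

The law of $X\setminus\{i,j\}$ is the same product measure for the parents $(A,B)$ and $(A',B)$. For $s\in\{0,1,2\}$ and $x,y\in\{0,1\}$, let
$$
\pi_s=\P(|X\setminus\{i,j\}|=k-s),\qquad h_{xy}=\E\big[h(X);X\in\Pl\ \big|\ \mathbf 1_{i\in X}=x,\ \mathbf 1_{j\in X}=y\big].
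$$
The nested couplings of Lemma \ref{cover} show that, for all $x,y$,
$$
\frac{h_{xy}}{\pi_{x+y}}\le\Gamma\,\frac{h_{10}}{\pi_1}\qquad\text{and}\qquad\frac{h_{01}}{\pi_1}\le\Gamma\,\frac{h_{xy}}{\pi_{x+y}}.
$$
Let $d=d(A,B)$ and $\varrho=Q_Bh(A')/Q_Bh(A)$. In each of the four cases below, we give the pair $(\P(i\in X),\P(j\in X))$ first for $A$ and then for $A'$.
\begin{enumerate}
\item[$\bullet$] If $i,j\notin B$, the pairs are $(\frac12,u)$ and $(u,\frac12)$. Then
$$\varrho\le1+\frac{h_{01}}{h_{00}+h_{10}}\le1+\Gamma\frac{\pi_1}{\pi_0+\pi_1}.$$
Here $d\ge1$, and $\pi_0,\pi_1$ are the probabilities that $S_{2d-1}+Y'$ equals $d$ and $d-1$. By \eqref{local}, $\pi_0\asymp\pi_1$.
\item[$\bullet$] If $i,j\in B$, the pairs are $(1-u,\frac12)$ and $(\frac12,1-u)$. Then
$$\varrho\le1+\frac{h_{01}}{h_{10}+h_{11}}\le1+\Gamma\frac{\pi_1}{\pi_1+\pi_2},$$
and $\pi_1\asymp\pi_2$ for the same reason.
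\item[$\bullet$] If $i\in B$ and $j\notin B$, the pairs are $(1-u,u)$ and $(\frac12,\frac12)$. Then
$$\varrho\le(1-u)^{-2}\Big(\frac14+\Gamma\,\frac{\pi_0+\pi_1+\pi_2}{4\pi_1}\Big).$$
Now $(\pi_0+2\pi_1+\pi_2)/4=w_{d+1}$, and $\pi_1=(1+o(1))\hat w_d$ by \eqref{local}. By Lemma \ref{weights}(ii), the coefficient of $\Gamma$ is at most $3/4+o(1)$.
\item[$\bullet$] If $i\notin B$ and $j\in B$, the pair for $A$ is $(\frac12,\frac12)$, so $\varrho\le4$.\qedhere
\end{enumerate}
\end{proof}

Let $\bar Q_B$ be the Markov kernel $\bar Q_B(A,\cdot)=Q(A,B;\cdot)/w_{d(A,B)}$.

\begin{lem}\label{coupling}
Let $A,A',B\in\Pl$ and $\Delta=d(A,A')$. There is a coupling $(X,X')$ of $\bar Q_B(A,\cdot)$ and $\bar Q_B(A',\cdot)$ such that $d(X,X')\le\Delta$ and
$$
\P\big(d(X,X')>15\Delta/16\big)\le C\sqrt k\,e^{-c\Delta}.
$$
\end{lem}

\begin{proof}
Let $I=A\setminus A'$ and $J=A'\setminus A$. Suppose first that each of these sets is either contained in $B$ or disjoint from $B$. Let $U=|X\cap I|$ and $V=|X\cap J|$, and define $U',V'$ in the same way from $X'$.

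The law of $(U,V)$ is proportional to $f_1(U)f_2(V)f_3(k-U-V)$. Here $f_1$ and $f_2$ are binomial weights, and $f_3$ is the law of a sum of independent Bernoulli variables, hence log-concave. The law of $(U,-V)$ therefore satisfies the FKG lattice condition. With respect to this law, that of $(U',-V')$ has a decreasing density, because the Bernoulli parameters decrease on $I$ and increase on $J$. The FKG inequality and Strassen's theorem give a coupling with $U'\le U$ and $V'\ge V$.

Given the counts, the traces of $X$ on $I$, on $J$ and on the other loci are independent. The first two are uniform subsets. The third is a product measure conditioned on its size, and this product measure is the same for $X'$. By Lemma \ref{cover} we can make each of the three pairs of traces nested. Then
$$
d(X,X')=\max(U-U',V'-V)\le\Delta .
$$
Before conditioning on $\Pl$, the four counts are binomial with $\Delta$ trials. The means of $U$ and $U'$ differ by at most $\Delta/2$, and so do those of $V$ and $V'$. Conditioning multiplies probabilities by at most $C\sqrt k$. By Hoeffding's inequality, $d(X,X')\le3\Delta/4$ outside an event of probability at most $C\sqrt ke^{-c\Delta}$.

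In general, match $I$ with $J$, and sort the $\Delta$ pairs into four classes according to which of their two elements lie in $B$. Pass from $A$ to $A'$ by exchanging one class at a time, and compose the four couplings. One class contains at least $\Delta/4$ pairs, which gives the gain $\Delta/16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{harnack}]
Let $\Gamma_0=5/(1-\kappa)$. By Lemma \ref{lip}, the property $\Gamma(h)\le\Gamma_0$ is preserved by every word. Lemma \ref{coupling} provides a constant $\kappa'\in(0,1)$ such that
$$
\E\big[\Gamma_0^{d(X,X')}\big]\le\Gamma_0^{15\Delta/16}+C\sqrt k\,e^{-c\Delta}\,\Gamma_0^\Delta\le C\sqrt k\,\Gamma_0^{\kappa'\Delta}.
$$
For the kernel $M$, composing transpositions gives a coupling that does not increase the distance.

For a word $W$ of length $j$, let $\bar W$ be the Markov kernel obtained by replacing each $Q_B$ with $\bar Q_B$. For $h\ge0$,
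\begin{equation}\label{sandwich}
(c/\sqrt k)^j\,\bar Wh\le Wh\le\bar Wh .
\end{equation}
Applying the above couplings successively gives a coupling $(X,X')$ of $\bar W(A,\cdot)$ and $\bar W(A',\cdot)$. Jensen's inequality for $x\mapsto x^{\kappa'}$, used at each step, yields
$$
\log\E\big[\Gamma_0^{d(X,X')}\big]\le\frac{\log(C\sqrt k)}{1-\kappa'}+(\kappa')^jk\log\Gamma_0 .
$$
For a suitable $j_0=\lceil C\log k\rceil$, this is at most $C\log k$ when $j=j_0$. If moreover $\Gamma(h)\le\Gamma_0$, the Cauchy--Schwarz inequality gives
$$
\bar Wh(A')=\E[h(X')]\le(\max h)^{1/2}\,\E\Big[\big(h(X)\Gamma_0^{d(X,X')}\big)^{1/2}\Big]\le\big(k^C\max h\cdot\bar Wh(A)\big)^{1/2}.
$$
We divide by $\bar Wh(A)$, which is at least $\min h$, and use \eqref{sandwich}. For every word $W$ of length $j_0$ and every $h$ with $\Gamma(h)\le\Gamma_0$, we obtain
\begin{equation}\label{contract}
\osc Wh\le\tfrac12\osc h+C\log^2k .
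\end{equation}
For a shorter word, \eqref{sandwich} gives $\osc Wh\le\osc h+C\log^2k$. Cutting an arbitrary word $W$ of length $j$ into blocks, we conclude that
\begin{equation}\label{final}
\osc Wh\le2^{-\lfloor j/j_0\rfloor}\osc h+C\log^2k\qquad\text{whenever }\Gamma(h)\le\Gamma_0 .
\end{equation}
This proves case (a).

For case (b), we may assume that $h$ is not identically zero. Replacing one zero of a parent changes two Bernoulli parameters of the offspring, and multiplies the probability of each outcome by at most $n^2$. Thus $\Gamma(Q_Bg)\le n^2$ for every nonzero $g\ge0$. By Lemma \ref{lip}, once $C\log n$ operators $Q_B$ have been applied, the resulting function satisfies $\Gamma\le\Gamma_0$ and has oscillation at most $k\log\Gamma_0$. By \eqref{final}, any $j\ge j_0\lceil\log_2k\rceil$ further operators $Q_B$ bring the oscillation below $C\log^2k$.
\end{proof}

\begin{thebibliography}{99}

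\bibitem{BE}
N.~H. Barton and A.~M. Etheridge.
\newblock The relation between reproductive value and genetic contribution.
\newblock {\em Genetics}, 188:953--973, 2011.

\bibitem{BB}
J.~Borcea and P.~Br\"and\'en.
\newblock The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability.
\newblock {\em Inventiones Mathematicae}, 177:541--569, 2009.

\bibitem{BBL}
J.~Borcea, P.~Br\"and\'en, and T.~M. Liggett.
\newblock Negative dependence and the geometry of polynomials.
\newblock {\em Journal of the American Mathematical Society}, 22:521--567, 2009.

\bibitem{Dang16}
D.-C. Dang, T.~Friedrich, T.~K\"otzing, M.~S. Krejca, P.~K. Lehre, P.~S. Oliveto, D.~Sudholt, and A.~M. Sutton.
\newblock Escaping local optima with diversity mechanisms and crossover.
\newblock In {\em Proceedings of GECCO}, 2016.

\bibitem{Dang18}
D.-C. Dang, T.~Friedrich, T.~K\"otzing, M.~S. Krejca, P.~K. Lehre, P.~S. Oliveto, D.~Sudholt, and A.~M. Sutton.
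\newblock Escaping local optima using crossover with emergent diversity.
\newblock {\em IEEE Transactions on Evolutionary Computation}, 22:484--497, 2018.

\bibitem{Darroch}
J.~N. Darroch.
\newblock On the distribution of the number of successes in independent trials.
\newblock {\em Annals of Mathematical Statistics}, 35:1317--1321, 1964.

\bibitem{DEJK}
B.~Doerr, A.~Echarghaoui, M.~Jamal, and M.~S. Krejca.
\newblock Runtime analysis of the $(\mu+1)$ GA: provable speed-ups from strong drift towards diverse populations.
\newblock In {\em Proceedings of AAAI}, 2024. Preprint version: arXiv:2302.12570.

\bibitem{FM}
T.~Feder and M.~Mihail.
\newblock Balanced matroids.
\newblock In {\em Proceedings of STOC}, 1992.

\bibitem{FKG}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre.
\newblock Correlation inequalities on some partially ordered sets.
\newblock {\em Communications in Mathematical Physics}, 22:89--103, 1971.

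\bibitem{JW}
T.~Jansen and I.~Wegener.
\newblock The analysis of evolutionary algorithms: a proof that crossover really can help.
\newblock {\em Algorithmica}, 34:47--66, 2002.

\bibitem{KST}
T.~K\"otzing, D.~Sudholt, and M.~Theile.
\newblock How crossover helps in pseudo-Boolean optimization.
\newblock In {\em Proceedings of GECCO}, 2011.

\bibitem{OA}
A.~Opris and D.~Antipov.
\newblock Parent selection mechanisms in elitist crossover-based algorithms.
\newblock arXiv:2604.04083, 2026.

\bibitem{OLS}
A.~Opris, J.~Lengler, and D.~Sudholt.
\newblock A tight $O(4^k/p_c)$ runtime bound for a $(\mu+1)$ GA on Jump$_k$ for realistic crossover probabilities.
\newblock arXiv:2404.07061, 2024. Later version: Achieving tight $O(4^k)$ runtime bounds on Jump$_k$ by proving that genetic algorithms evolve near-maximal population diversity.

\bibitem{PP}
R.~Pemantle and Y.~Peres.
\newblock Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures.
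\newblock {\em Combinatorics, Probability and Computing}, 23:140--160, 2014.

\bibitem{RRS}
Y.~Rabani, Y.~Rabinovich, and A.~Sinclair.
\newblock A computational view of population genetics.
\newblock {\em Random Structures and Algorithms}, 12:313--334, 1998.

\bibitem{Smadi}
C.~Smadi.
\newblock An eco-evolutionary approach of adaptation and recombination in a large population of varying size.
\newblock {\em Stochastic Processes and their Applications}, 125:2054--2095, 2015.

\bibitem{Strassen}
V.~Strassen.
\newblock The existence of probability measures with given marginals.
\newblock {\em Annals of Mathematical Statistics}, 36:423--439, 1965.

\end{thebibliography}

\end{document}
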